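\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\one{{\mathbf 1}}
\def\conv{\operatorname{conv}}
\def\Pic{\operatorname{Pic}}
\def\Def{\textbf}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Flat fibrations of smooth polytopes and Oda's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oda asked whether the multiplication of sections of an ample and a nef line bundle on a smooth projective toric variety is always surjective.

We prove a positivity theorem valid in all dimensions: under a flat toric fibration of a smooth projective toric variety, the direct image of an ample line bundle is a direct sum of ample line bundles. This reduces Oda's problem for bundles pulled back from the base to the problem on the base. We also show that three apparently weaker questions have the strength of the original ones. Every smooth polytope is a face of a smooth reflexive polytope. Oda's problem is equivalent to the existence of nef partitions for Fano complete intersections in smooth toric varieties. It is also equivalent to any sublinear improvement of the Carath\'eodory bound.
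\end{abstract}

\section{Introduction}\label{Intro}

Whether smooth lattice polytopes are integrally closed, and whether their algebras are Koszul, are questions of Oda and B{\o}gvad. Both are open. Oda's original problem \cite{Oda} is stronger than the first of them. It concerns the lattice points in the sum of a smooth polytope and an arbitrary weak Minkowski summand. Section \ref{Background} states these problems and recalls what is known.

Beck, Delgado, Gubeladze, and Micha{\l}ek \cite{BDGM} approached this circle of questions through projections whose fibers over lattice points are lattice segments. They obtained very ample polytopes far from normality, and also many smooth Koszul polytopes. For fibers of higher dimension a new difficulty appears. The fiber over a lattice point may have fractional vertices. An $n$-dimensional fiber can lose almost a unit at each of its facets when it is rounded to the lattice, and so it may contain no lattice point at all.

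We show that smoothness pays for this loss. Suppose all fibers of a projection of a smooth polytope have the same normal fan. Then the lattice points in the fiber over any lattice point span a polytope with that same fan (Theorem \ref{main}). The reason is that every fractional facet forces the fiber to be one unit larger. This solves Oda's problem for new classes of pairs, with no restriction on the dimensions or the edge lengths (Corollary \ref{descent}). The closest earlier results known to us are Ikeda's theorem on projective bundles \cite{Ikeda}, where no fiber degenerates, and Ogata's work on threefolds fibered over $\PP^1$ \cite{Ogata}.

We do not settle the questions of Oda and B{\o}gvad in general. In Section \ref{Fano} we prove that several natural attempts to weaken them lead back to the full problems. They are no easier for smooth reflexive polytopes (Theorem \ref{face}). A sublinear bound in place of the elementary linear one would already solve Oda's problem, and the problem is equivalent to the existence of nef partitions, a question from mirror symmetry (Theorem \ref{equivalence}).

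\section{Smooth polytopes and their summands}\label{Background}

In this section we fix terminology and record two standard tools. Our reference for toric geometry is \cite{CLS}. Normal fans are formed with inner normals.

\subsection{Oda's problem}\label{OdaProblem}

Let $P\subset\RR^d$ be a $d$-dimensional lattice polytope. The \Def{slack function} $\ell_C$ of a facet $C$ is the affine function with primitive integral linear part that vanishes on $C$ and is nonnegative on $P$. The polytope is \Def{smooth} if, at every vertex, the linear parts of the slack functions that vanish there form a basis of the dual lattice. Polytopes of smaller dimension are considered in their affine hulls.

Every face $F$ of a smooth polytope is smooth. If a facet $C$ meets $F$ without containing it, then $C\cap F$ is a facet of $F$ with slack function $\ell_C|_F$. A lattice polytope is \Def{reflexive} if it has a lattice point at which all slack functions equal $1$.

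A lattice polytope $Q$ is a \Def{weak summand} of $P$ if the normal fan of $P$ refines that of $Q$. A pair $(P,Q)$ is \Def{integrally closed} if
\[
(P\cap\ZZ^d)+(Q\cap\ZZ^d)=(P+Q)\cap\ZZ^d .
\]
The polytope $P$ is \Def{integrally closed} if $(P,kP)$ is integrally closed for all $k\ge1$.

\Def{Oda's problem} asks whether $(P,Q)$ is integrally closed whenever $P$ is smooth and $Q$ is a weak summand of $P$. On the toric variety $X$ of $P$, the two polytopes give an ample line bundle $L$ and a nef line bundle $N$. The question is whether
\[
H^0(X,L)\otimes H^0(X,N)\longrightarrow H^0(X,L\otimes N)
\]
is surjective. A positive answer would imply that smooth polytopes are integrally closed. \Def{B{\o}gvad's conjecture} says that the algebra $\bigoplus_kH^0(X,L^{\otimes k})$ is Koszul.

Oda's problem has a positive answer for polygons \cite{Fakhruddin,HNPS} and for smooth combinatorial products of simplices \cite[Corollary 4.2]{Ikeda}; see also \cite{CLL}. Smooth $3$-polytopes are integrally closed \cite{CurtisLiu}, and so are lattice polytopes whose edges are long relative to the dimension \cite{Gubeladze}.

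Let $k(d)$ be the least $k\ge0$ such that $(P+kQ,Q)$ is integrally closed for all smooth $d$-polytopes $P$ and all weak summands $Q$. The same then holds for every larger $k$, because $P+Q$ is again smooth with the same fan. Oda's problem asks whether $k(d)=0$ for all $d$. By Carath\'eodory's theorem, a point of $(d+1)Q$ is the sum of a vertex of $Q$ and a point of $dQ$. Hence $k(d)\le d$, and this bound makes no use of smoothness.

\subsection{Slack coordinates}\label{Slack}

For an integer $r\times n$ matrix $A$ and $c\in\RR^r$, put
\[
P_A(c)=\{y\in\RR^n_{\ge0}\ |\ Ay=c\}.
\]
Let $b\in\ZZ^r$. We call $(A,b)$ a \Def{smooth system} if $P_A(b)$ is nonempty and bounded and, for each of its vertices, the columns indexed by the support of that vertex form a basis of $\ZZ^r$. These are the \Def{vertex bases}. A vector $c$ is \Def{nef} if its coordinates in every vertex basis are nonnegative, and \Def{ample} if they are positive. The next proposition is the usual Gale dual description of toric varieties.

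\begin{proposition}\label{gale}
Let $(A,b)$ be a smooth system.
\begin{enumerate}[{\rm (a)}]
\item $P_A(b)$ is smooth, and the slack function of each facet is one of the coordinates $y_i$.
\item If $c$ is nef, the vertices of $P_A(c)$ are the solutions of $Ay=c$ supported on vertex bases, and the normal fan of $P_A(b)$ refines that of $P_A(c)$. If $c$ and $c'$ are nef, then $P_A(c+c')=P_A(c)+P_A(c')$.
\item If $c$ is ample, then $P_A(c)$ has the same normal fan as $P_A(b)$, and the support of each of its points contains a vertex basis.
\end{enumerate}
Conversely, every smooth polytope together with a weak summand can be written as $(P_A(b),P_A(c))$, with $c\in\ZZ^r$ nef and with one coordinate for each facet.
\end{proposition}

\begin{proof}
Let $I$ be a vertex basis. The $y_i$ with $i\notin I$ are lattice coordinates on $\{Ay=b\}$, and near the corresponding vertex the polytope is their nonnegative orthant. This gives (a).

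These coordinates also generate the normal cone at that vertex. If $c$ is nef, a functional in this cone is minimized on $P_A(c)$ at the solution supported on $I$, and this solution depends linearly on $c$. This gives (b). For ample $c$ the solution has support exactly $I$. Every point of $P_A(c)$ lies in the face defined by its zero coordinates, and this face has a vertex. This gives (c).

For the converse, map $\ZZ^d$ to $\ZZ^n$ by the $n$ primitive facet normals. The image is a direct summand, by smoothness. Let $A$ be the quotient map, and let $b$ and $c$ be the images of the constant terms in the inequalities of the two polytopes.
\end{proof}

In these coordinates, a lattice point $z\in P_A(b+c)$ is a sum of lattice points of $P_A(b)$ and $P_A(c)$ if and only if
\begin{equation}\label{subsum}
Ay=c\quad\text{and}\quad 0\le y\le z\qquad\text{for some }y\in\ZZ^n .
\end{equation}

\subsection{Extremal relations}\label{Extremal}

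Let $\Sigma$ be the normal fan of a smooth $d$-polytope. We identify its rays with their primitive generators. We need Reid's description of the extremal rays of the Mori cone \cite[\S2]{Reid}, in the form it takes for smooth varieties \cite{Batyrev,Casagrande}, together with Kleiman's ampleness criterion.

\begin{theorem}[Reid]\label{reid}
There is a finite set of relations
\begin{equation}\label{relation}
\rho_0+\rho_1+\dots+\rho_n=b_1\tau_1+\dots+b_t\tau_t,\qquad n\ge1,\quad t\ge0,\quad b_j\in\ZZ_{>0},
\end{equation}
each among distinct rays of $\Sigma$, with the following properties.
\begin{enumerate}[{\rm (a)}]
\item Real numbers $k_\rho$ are the support numbers of a polytope $\{y\ |\ \langle\rho,y\rangle\ge k_\rho\ \text{for all }\rho\}$ with normal fan $\Sigma$ if and only if $\sum_jb_jk_{\tau_j}-\sum_ik_{\rho_i}>0$ for each of the relations.
\item For each relation there is a cone $\sigma\in\Sigma$ of dimension $d-n$, containing all the $\tau_j$ and none of the $\rho_i$, which together with any $n$ of the $\rho_i$ spans a maximal cone of $\Sigma$.
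\end{enumerate}
\end{theorem}

By (b), the face with normal cone $\sigma$ is a translate of a multiple of a unimodular $n$-simplex. The multiple is the positive number in (a).

\section{Lattice points in the fibers of smooth polytopes}\label{Fibers}

The projections we study are the following.

\begin{definition}\label{flat}
Let $P\subset\RR^e\times\RR^d$ be a full-dimensional lattice polytope, let $f$ be the projection to $\RR^e$, and put $B=f(P)$. We call $f:P\to B$ a \Def{flat fibration with fan $\Sigma$} if for every $u\in B$ the fiber
\[
P_u=\{y\in\RR^d\ |\ (u,y)\in P\}
\]
is $d$-dimensional and has normal fan $\Sigma$.
\end{definition}

In contrast to \cite{BDGM}, we do not ask that the fibers over lattice points be lattice polytopes.

The normal cone of $P_u$ at $y$ is the image of the normal cone of $P$ at $(u,y)$ under restriction to $\RR^d$. So the definition says that restriction maps every normal cone of $P$ onto a cone of $\Sigma$. In other words, it defines an equidimensional toric morphism with connected fibers from the variety of $P$ to the variety of $\Sigma$; see \cite[Lemma 4.1]{AK}. For smooth varieties, equidimensional is the same as flat.

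\begin{lemma}\label{types}
Let $P$ be smooth and let $f:P\to B$ be a flat fibration with fan $\Sigma$.
\begin{enumerate}[{\rm (a)}]
\item The slack function of a facet either depends only on $u$, or has the form $m\langle\rho,y\rangle-\psi(u)$ with $m\in\ZZ_{>0}$, $\rho$ a ray of $\Sigma$, and $\psi$ an integral affine function.
\item Let $h_\rho$ be the maximum of the functions $\psi/m$ over the facets in {\rm (a)} that belong to $\rho$. Then the support numbers of $P_u$ are the $h_\rho(u)$.
\item The fan $\Sigma$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal ray of a facet restricts to a cone of $\Sigma$ of dimension at most $1$, which gives (a). Hence $P_u$ is defined by the inequalities $\langle\rho,y\rangle\ge h_\rho(u)$. It has a facet for every $\rho$, which gives (b).

A maximal cone $\sigma\in\Sigma$ is the image of the normal cone at some vertex of $P$. The facet normals at this vertex form a lattice basis, and each restricts to a nonnegative multiple of a ray of $\sigma$. So the rays of $\sigma$ generate the lattice. Every subset of these normals spans a normal cone of $P$. So every subset of the rays of $\sigma$ spans a cone of $\Sigma$, and $\sigma$ is simplicial. This gives (c).
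\end{proof}

A facet of the first kind in (a) is \Def{vertical}. A facet of the second kind has \Def{type} $\rho$ and \Def{multiplicity} $m$. It is \Def{active} at $u\in B$ if $\psi(u)/m=h_\rho(u)$. Facets of multiplicity at least $2$ correspond to nonreduced components of the fibers of the toric morphism.

\begin{theorem}\label{main}
Let $P$ be a smooth polytope and let $f:P\to B$ be a flat fibration with fan $\Sigma$. For every $u\in B\cap\ZZ^e$, the convex hull of $P_u\cap\ZZ^d$ is a smooth polytope with normal fan $\Sigma$. Its support numbers are $\lceil h_\rho(u)\rceil$.
\end{theorem}

In particular, no fiber over a lattice point is lattice-free. Before the proof we give two consequences and two examples.

\begin{corollary}\label{directimage}
Let $\pi:X\to Y$ be a flat toric morphism with connected fibers between smooth projective toric varieties. If $L$ is an ample line bundle on $X$, then $\pi_*L$ is a direct sum of ample line bundles.
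\end{corollary}

\begin{proof}
The polytope $P$ of $L$ has a flat fibration whose fan $\Sigma$ is the fan of $Y$. The sections of $L$ over the preimage of the affine chart of $\sigma\in\Sigma$ have a basis indexed by the lattice points $(u,y)$ that satisfy the inequalities of the vertical facets and of the facets with type in $\sigma$. The vertical inequalities define $B$, because the preimage of a facet of $B$ is a facet of $P$. Grouping the basis elements by $u$ gives
\[
\pi_*L=\bigoplus_{u\in B\cap\ZZ^e}\cO_Y\Big(-\sum_\rho\lceil h_\rho(u)\rceil D_\rho\Big).
\]
Each summand is ample by Theorem \ref{main}.
\end{proof}

The splitting itself is elementary and resembles Thomsen's splitting of Frobenius direct images \cite{Thomsen}. The new point is the ampleness. It fails for the toric Frobenius map, whose fibers are disconnected.

\begin{corollary}\label{descent}
Let $P$ be smooth and let $f:P\to B$ be a flat fibration with fan $\Sigma$. Let $Q\subset\{0\}\times\RR^d$ be a lattice polytope whose normal fan in $\RR^d$ is refined by $\Sigma$. If Oda's problem has a positive answer for the polytopes with normal fan $\Sigma$, then $(P,Q)$ is integrally closed. In particular, this holds if the fibers are polygons or combinatorial products of simplices.
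\end{corollary}

\begin{proof}
Let $u$ be a lattice point of $B$ and put $P_u'=\conv(P_u\cap\ZZ^d)$. The fiber of $P+Q$ over $u$ has support numbers $h_\rho(u)+\min_Q\langle\rho,\cdot\rangle$. By Theorem \ref{main}, rounding them up gives the support numbers of $P'_u+Q$. So this fiber has the same lattice points as $P'_u+Q$, and the hypothesis applies to $(P'_u,Q)$. The last sentence follows from the results quoted in Section \ref{OdaProblem}.
\end{proof}

The corollary can be iterated, since $P+Q$ has the same fan as $P$. Thus $(P,Q_1+\dots+Q_j)$ is integrally closed if each $Q_i$ is as in the corollary, possibly for different fibrations.

\begin{example}[\emph{Singularities of order two}]\label{singular}
Let $n\ge4$ be even, and consider
\[
\big\{(u,y)\in\RR\times\RR^n\ \big|\ 0\le u\le2,\ \ y_i\ge u/2,\ \ y_1+\dots+y_n\le1+nu/2\big\}.
\]
This is a simple lattice polytope whose vertex cones have index $2$. All its fibers are translates of the standard simplex. A lattice point in the fiber over $u=1$ would satisfy $n\le\sum_iy_i\le1+n/2$, so there is none. Thus Theorem \ref{main} fails already for very mild singularities.
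\end{example}

\begin{example}[\emph{Many fractional facets}]\label{sharp}
Put $h(t)=\max(0,t/2,t-1)$ for $-1\le t\le3$. The region above the graph of $h$ is a smooth unbounded polygon, with edge directions $(0,1)$, $(1,0)$, $(2,1)$, $(1,1)$, $(0,1)$. Take the product of $n\ge2$ copies, with coordinates $(u_i,y_i)$. The function $\sum_i(y_i-u_i-1)$ is nonpositive at all vertices, and it grows at unit rate along each unbounded edge. Therefore
\[
P=\Big\{(u,y)\ \Big|\ -1\le u_i\le3,\ \ y_i\ge h(u_i),\ \ \sum_i(y_i-u_i-1)\le1\Big\}
\]
is smooth. Its fibers are simplices of edge length $1+\sum_i(u_i+1-h(u_i))$. No vertex of the fiber over $(1,\dots,1)$ is a lattice point. At $u=0$ there are $n$ active facets of multiplicity $2$, and the edge length is $n+1$. So the bound in Lemma \ref{gain} below is attained.
\end{example}

The proof of Theorem \ref{main} rests on two lemmas. The first treats a single facet when the fibers are simplices.

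\begin{lemma}\label{onestep}
Let $W\subset\RR^e\times\RR^n$, $n\ge1$, be a smooth polytope with a flat fibration $f:W\to B$. Suppose that the fiber over each $u\in B$ is a translate of $s(u)\Delta$, where $\Delta$ is the standard $n$-simplex. Put $\mu=\min_Bs$. Then $\mu$ is a positive integer, and $s\ge\mu+1$ on $f(C)$ for every facet $C$ of multiplicity at least $2$.
\end{lemma}

\begin{proof}
Let $\rho_0,\dots,\rho_n$ be the facet normals of $\Delta$, and write $h_i=h_{\rho_i}$. Since $\sum_i\rho_i=0$, we have $s=-\sum_ih_i$. So $s$ is concave.

We first describe $W$ over a vertex $v$ of $B$. The fiber over $v$ is an $n$-dimensional face of the simple polytope $W$. It therefore lies in exactly $e$ facets, and these are vertical.

Let $x$ be a vertex of this fiber. It lies on $n$ further facets of $W$. For $n$ of the types $\rho_i$, it lies on every facet of that type which is active at $v$. So there is exactly one such facet for each of these $n$ types. The matrix of the $e+n$ facet normals at $x$ is block triangular and unimodular. Hence the $n$ multiplicities equal $1$, and the $e$ vertical normals form a basis of the dual of $\ZZ^e$.

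Let $\varepsilon_1,\dots,\varepsilon_e$ be the dual basis, so that $B\subset v+\sum_j\RR_{\ge0}\varepsilon_j$. Follow the edge of $W$ at $x$ that leaves the $j$th vertical facet, for one lattice step. We reach a point of $W$ over $v+\varepsilon_j$ that still lies on the $n$ nonvertical facets through $x$.

As $x$ varies, every type occurs, because $n\ge1$. We have shown:
\begin{enumerate}[{\rm (i)}]
\item For each $i$, exactly one facet of type $\rho_i$ is active at $v$, and its multiplicity is $1$.
\item This facet defines an integral affine function $a_i\le h_i$ that agrees with $h_i$ at $v$ and at all the points $v+\varepsilon_j\in B$.
\end{enumerate}
Put $s_v=-\sum_ia_i$. Then $s\le s_v$ on $B$, and $s$ has the same integer values as $s_v$ at $v$ and at the $v+\varepsilon_j$. The concave function $s$ attains its minimum at a vertex, so $\mu$ is a positive integer.

Now let $C$ be a facet of type $\rho_i$, and suppose that $s<\mu+1$ somewhere on $f(C)$. We show that $C$ has multiplicity $1$. By concavity, $s(u)<\mu+1$ for the image $u$ of some vertex of $C$. Note that $u$ is a lattice point.

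The set $K=\{u'\in B\ |\ s(u')\ge\mu+1\}$ is compact and convex and does not contain $u$. Choose a linear function $w$ with $w(u)<w(u')$ for all $u'\in K$. Let $v$ be a vertex of $B$ that minimizes $w$, and write
\[
u=v+\sum_{j\in J}c_j\varepsilon_j,\qquad c_j\in\ZZ_{>0}.
\]
All $w(\varepsilon_j)$ are nonnegative, so $w(v)\le w(v+\varepsilon_j)\le w(u)$ for $j\in J$. Thus $v$ and these points $v+\varepsilon_j$ lie outside $K$. The values of $s$ there are integers in $[\mu,\mu+1)$, so they equal $\mu$.

Consequently $s_v=\mu$ on the face
\[
B'=B\cap\Big(v+\sum_{j\in J}\RR\,\varepsilon_j\Big)
\]
of $B$, which contains $u$. On $B'$ we have $\mu\le s\le s_v=\mu$. This forces $h_l=a_l$ on $B'$ for every $l$. In particular, $h_i$ is affine on $B'$.

Let $B''\subset B'$ be the smallest face of $B$ containing $u$. The affine function $\psi/m$ of $C$ is at most $h_i$, with equality at the point $u$ in the relative interior of $B''$. Since $h_i$ is affine on $B''$, equality holds on all of $B''$. So $C$ is active at a vertex of $B$, and it has multiplicity $1$ by (i).
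\end{proof}

The gains from different facets add up, because a facet of a smooth polytope is again smooth.

\begin{lemma}\label{gain}
Let $P$ be smooth and let $f:P\to B$ be a flat fibration with fan $\Sigma$. Fix a relation \eqref{relation} of $\Sigma$, and put
\[
s=\sum_jb_jh_{\tau_j}-\sum_{i=0}^nh_{\rho_i}.
\]
Let $u\in B$. For $i=1,\dots,n$, let $C_i$ be a facet of type $\rho_i$ that is active at $u$. If $k$ of the facets $C_i$ have multiplicity at least $2$, then $s(u)\ge k+1$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the cone from Theorem \ref{reid}(b). For each ray of $\sigma$, choose a facet of $P$ of that type which is active at $u$. Let $F_0$ be the intersection of the chosen facets, and put $F_j=F_{j-1}\cap C_j$ for $j=1,\dots,n$. Let $\sigma_j\in\Sigma$ be the cone spanned by $\sigma$ and $\rho_1,\dots,\rho_j$.

A point $u'\in B$ lies in $f(F_j)$ exactly when all the facets defining $F_j$ are active at $u'$. In that case the fiber of $F_j$ over $u'$ is the face of $P_{u'}$ with normal cone $\sigma_j$. In particular, $u\in f(F_j)$ for all $j$. By Theorem \ref{reid}, this face is a translate of $s(u')$ times a fixed unimodular $(n-j)$-simplex in the lattice $\Lambda_j=\ZZ^d\cap\sigma_j^\perp$.

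Let $j<n$. The lattice $\Lambda_j$ is a direct summand of the lattice parallel to $F_j$. Choosing a complement, we see that the smooth polytope $F_j$ satisfies the hypotheses of Lemma \ref{onestep}, with the same function $s$.

The face $F_{j+1}$ is a facet of $F_j$, and its slack function is the restriction of $\ell_{C_{j+1}}$. Since $\sigma_{j+1}$ is a smooth cone, $\rho_{j+1}$ restricts to a primitive functional on $\Lambda_j$. So the multiplicity of $F_{j+1}$ in $F_j$ equals the multiplicity of $C_{j+1}$ in $P$.

Let $\mu_j$ be the minimum of $s$ on $f(F_j)$. Clearly $\mu_{j+1}\ge\mu_j$. Lemma \ref{onestep} gives $\mu_0\ge1$, and it gives $\mu_{j+1}\ge\mu_j+1$ whenever $C_{j+1}$ has multiplicity at least $2$. Hence $s(u)\ge\mu_n\ge k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $k_\rho=\lceil h_\rho(u)\rceil$ and $\lambda_\rho=k_\rho-h_\rho(u)\in[0,1)$. Since $u$ is a lattice point, $\lambda_\rho=0$ if some facet of type $\rho$ and multiplicity $1$ is active at $u$.

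Fix a relation \eqref{relation}, and choose $C_1,\dots,C_n$ and $k$ as in Lemma \ref{gain}. At most $k$ of the numbers $\lambda_{\rho_1},\dots,\lambda_{\rho_n}$ are nonzero, so $\sum_{i=0}^n\lambda_{\rho_i}<k+1$. Therefore
\[
\sum_jb_jk_{\tau_j}-\sum_{i=0}^nk_{\rho_i}
\ =\ s(u)+\sum_jb_j\lambda_{\tau_j}-\sum_{i=0}^n\lambda_{\rho_i}\ >\ (k+1)-(k+1)=0 .
\]
By Theorem \ref{reid}(a), the $k_\rho$ are the support numbers of a polytope with normal fan $\Sigma$. It is a lattice polytope, because $\Sigma$ is smooth and the $k_\rho$ are integers. It has the same lattice points as $P_u$, so it is their convex hull.
\end{proof}

Flatness was used to keep the same function $s$ on all the faces $F_j$. We do not know how to do without it, even for the following weaker conclusion.

\begin{conjecture}\label{fiberconj}
Let $Q$ be a weak summand of a smooth polytope $P$. If a lattice translate of the affine hull of $Q$ meets $P$, then it meets $P$ in a lattice point.
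\end{conjecture}

This would follow from a positive answer to Oda's problem. Indeed, after translating $Q$ to contain the origin, the given subspace contains a lattice point of $P+kQ$ for large $k$, and one could subtract $k$ lattice points of $Q$ from it.

\section{Fano polytopes and nef partitions}\label{Fano}

Smooth reflexive polytopes, which correspond to toric Fano manifolds, have been the main testing ground for our questions. Those of dimension at most nine are now known to have regular unimodular flag triangulations \cite{Nine}. Haase and Melnikov \cite{HM} proved, using wedges, that every lattice polytope is a face of a reflexive polytope. We show that smoothness can be retained.

\begin{theorem}\label{face}
Every smooth polytope is lattice isomorphic to a face of a smooth reflexive polytope.
\end{theorem}

\begin{corollary}\label{reflexive}
Each of the following properties holds for all smooth polytopes if it holds for all smooth reflexive polytopes: being integrally closed, satisfying B{\o}gvad's conjecture, having a unimodular triangulation, and having a regular unimodular flag triangulation. For the first property it is enough that $(R,R)$ be integrally closed for all smooth reflexive $R$.
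\end{corollary}

\begin{proof}
All these properties pass to faces; for the Koszul property see \cite[Proposition 1.4]{OHH}. The condition on $(R,R)$ passes to faces as well, so it would hold for all smooth $R$. Apply it to the smooth polytope $R=\conv(P\times\{0\},\,kP\times\{1\})$. The lattice points of $2R$ at height $1$ then show that $(P,kP)$ is integrally closed.
\end{proof}

Next let $X$ be a smooth projective toric variety with invariant prime divisors $D_1,\dots,D_n$. Call nef divisor classes $N_1,\dots,N_q$ a \Def{Fano datum} if $-K_X-N_1-\dots-N_q$ is ample. By adjunction, a smooth complete intersection of members of these classes is Fano. A \Def{nef partition} for the datum consists of disjoint sets $I_1,\dots,I_q\subset\{1,\dots,n\}$ with
\[
N_j\sim\sum_{i\in I_j}D_i,\qquad j=1,\dots,q .
\]
Such partitions are the input for the standard construction of Landau--Ginzburg mirrors; see \cite{CKP}. For the analogous existence question in weighted projective spaces, see \cite{Ovcharenko}.

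\begin{theorem}\label{equivalence}
The following are equivalent:
\begin{enumerate}[{\rm (a)}]
\item Oda's problem has a positive answer in all dimensions;
\item $\liminf_{d\to\infty}k(d)/d=0$;
\item every Fano datum has a nef partition;
\item every Fano datum with $q=1$ has a nef partition;
\item for every Fano datum consisting of one class $N\ne0$, over an algebraically closed field of characteristic $2$, a general element of degree $N$ in the Cox ring of $X$ defines a hypersurface that is $F$-pure at the origin.
\end{enumerate}
More precisely, a counterexample to Oda's problem in dimension $d$ would give $k\big(m(d+1)-1\big)\ge m-1$ for all $m\ge2$.
\end{theorem}

Thus either $k(d)$ vanishes identically or it grows linearly. The proof of (a)$\Rightarrow$(c) below uses only the pairs whose second member comes from one of the $N_j$. So Corollary \ref{descent} gives nef partitions unconditionally when each $N_j$ is pulled back, along a flat toric morphism with connected fibers, from a smooth toric surface or from a tower of toric projective bundles.

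Both theorems use the wedge construction; see \cite{ChoiPark} for its role in toric geometry. In slack coordinates it simply repeats columns. For $z\in\ZZ^n_{\ge0}$, let $A^z$ be the matrix containing $z_i$ copies of the $i$th column of $A$. Writing $\one$ for the vector of ones, we have $A^z\one=Az$.

\begin{lemma}\label{wedge}
Let $(A,b)$ be a smooth system, and let $z\in\ZZ^n_{\ge0}$ be such that $Az$ is ample. Then $(A^z,b)$ is a smooth system. Every vector that is nef or ample for $(A,b)$ is so for $(A^z,b)$.
\end{lemma}

\begin{proof}
By Proposition \ref{gale}(c), the support of $z$ contains a vertex basis. So $P_{A^z}(b)$ is nonempty. Adding the coordinates that belong to copies of the same column maps it into $P_A(b)$, so it is bounded.

A vertex of $P_{A^z}(b)$ is supported on linearly independent columns. It therefore uses at most one copy of each column, and its image is a vertex of $P_A(b)$. Hence every vertex basis of $(A^z,b)$ is a copy of a vertex basis of $(A,b)$.
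\end{proof}

\begin{proof}[Proof of Theorem \ref{face}]
We may assume that the polytope has positive dimension. Write it as $P_A(b)$, with one coordinate for each facet. Let $k$ be the number of its vertices and let $z$ be their sum. Then all $z_i$ are positive and $Az=kb$. Put
\[
A'=\begin{pmatrix}A^z&(k-1)b&0\\0&1&1\end{pmatrix},\qquad
b'=A'\one=\begin{pmatrix}(2k-1)b\\2\end{pmatrix}.
\]
The polytope $R=P_{A'}(b')$ consists of the points $(y,s,t)$ with
\[
s,t\ge0,\qquad s+t=2,\qquad y\in P_{A^z}\big((2k-1-(k-1)s)\,b\big).
\]
The factor in front of $b$ is at least $1$. By Lemma \ref{wedge} and Proposition \ref{gale}(c), the support of $y$ contains a vertex basis of $A^z$, which has $r$ elements.

A vertex of $R$ has at most $r+1$ nonzero coordinates. So its support is a vertex basis of $A^z$ together with exactly one of the last two columns. These columns form a basis of $\ZZ^{r+1}$. Hence $(A',b')$ is a smooth system.

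The polytope $R$ contains $\one$, so it is reflexive by Proposition \ref{gale}(a). Set $t=0$, and for each column of $A$ set the coordinates of all copies but one equal to $0$. The resulting face of $R$ is $P_A(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
(a)$\Longrightarrow$(b) and (c)$\Longrightarrow$(d) are clear.

\medskip\noindent(b)$\Longrightarrow$(a). We use the tensor power trick. Suppose Oda's problem fails in dimension $d$. Then there are a smooth system $(A,b)$ with $n-r=d$, a nef vector $c\in\ZZ^r$, and a lattice point $z\in P_A(b+c)$ for which \eqref{subsum} has no solution.

Fix $m\ge2$. Consider the following system in nonnegative variables $y^{(j)}\in\RR^n$ and $t_j\in\RR$:
\[
Ay^{(j)}-t_jc=b\quad(j=1,\dots,m),\qquad t_1+\dots+t_m=1 .
\]
Denote its matrix by $\widehat A$ and its right-hand side by $\widehat b$. The solution set is nonempty and bounded.

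Each $b+t_jc$ is ample, so the support of each $y^{(j)}$ contains a vertex basis of $A$. A vertex has at most $mr+1$ nonzero coordinates. So its support consists of one vertex basis in each of the $m$ blocks and a single $t_j$. These columns form a basis of $\ZZ^{mr+1}$. Thus $\widehat P=P_{\widehat A}(\widehat b)$ is smooth, of dimension $m(d+1)-1$.

Put $\widehat c=(0,\dots,0,1)$. In the vertex basis just described, $\widehat c$ has the coordinate $t_j=1$, the coordinates of $c$ in block $j$, and zeros elsewhere. So $\widehat c$ is nef, and $\widehat Q=P_{\widehat A}(\widehat c)$ is a weak summand of $\widehat P$.

Let $\widehat z$ be the point with $y^{(j)}=z$ and $t_j=1$ for all $j$. It is a lattice point of
\[
P_{\widehat A}\big(\widehat b+(m-1)\widehat c\,\big)=\big(\widehat P+(m-2)\widehat Q\big)+\widehat Q .
\]
A lattice point of $\widehat Q$ has $t_j=1$ for some $j$, and then $Ay^{(j)}=c$. If it were coordinatewise at most $\widehat z$, then $y^{(j)}$ would solve \eqref{subsum}. So the pair $\big(\widehat P+(m-2)\widehat Q,\widehat Q\big)$ is not integrally closed, and $k\big(m(d+1)-1\big)\ge m-1$.

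The function $k$ is nondecreasing, as one sees by passing from $(P,Q)$ to $(P\times[0,1],\,Q\times\{0\})$. Hence the lower limit in (b) is at least $1/(d+1)$.

\medskip\noindent(a)$\Longrightarrow$(c). Let $A:\ZZ^n\to\Pic X$ send the $i$th basis vector to the class of $D_i$, and put $L=-K_X-\sum_jN_j$. Then $(A,L)$ is a smooth system, and $A\one=L+N_1+\dots+N_q$.

Apply \eqref{subsum} with $z=\one$, $b=L+N_1+\dots+N_{q-1}$, and $c=N_q$. The solution $y$ is a $0/1$ vector, and we take its support as $I_q$. Repeating the argument with $\one-y$ in place of $\one$ produces $I_{q-1}$, and so on.

\medskip\noindent(d)$\Longrightarrow$(a). Let $(A,b)$ be a smooth system, let $c\in\ZZ^r$ be nef, and let $z\in P_A(b+c)$ be a lattice point. By Lemma \ref{wedge}, $P'=P_{A^z}(b)$ is smooth and $Q'=P_{A^z}(c)$ is a weak summand of it. Their sum contains $\one$, so it is reflexive.

On the toric variety $X$ of $P'$, the corresponding classes $L$ and $N$ therefore satisfy $L+N=-K_X$. Since $L$ is ample, $N$ is a Fano datum.

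The invariant effective divisors of class $N$ correspond to the lattice points $y\in Q'$. The multiplicity along the divisor of a facet is the coordinate of $y$ that defines the facet. By (d), there is a lattice point $y\in Q'$ for which all these coordinates are $0$ or $1$.

Then $\one-y$ satisfies the equations and all the facet inequalities of $P'$. So it lies in $P'$, and $0\le y\le\one$. Adding the coordinates of $y$ over the copies of each column gives a solution of \eqref{subsum}.

\medskip\noindent(d)$\Longleftrightarrow$(e). Let $g$ be a nonconstant form in the Cox variables $x_1,\dots,x_n$. By Fedder's criterion \cite{Fedder}, in characteristic $2$ the hypersurface $g=0$ is $F$-pure at the origin if and only if $g\notin(x_1^2,\dots,x_n^2)$. A general $g$ of degree $N$ involves every monomial of that degree. So the condition says that some monomial of degree $N$ is square-free, which is (d). For $N=0$, statement (d) is trivial.
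\end{proof}

\end{document}
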